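\documentclass[preprint,aps,a4paper,eqsecnum,amsmath,amssymb]{revtex4}
\newcommand{\I}{\mathrm{i}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dv}{\mathrm{d}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}
\title{Corrections to scaling in the XXZ model with anti-periodic twisted
boundary conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the leading correction to the conformal scaling of the
ground-state energy of the XXZ chain with anti-diagonal twist, including its
amplitude, for all anisotropies $\Delta=\cos\gamma$ with $|\Delta|<1$. For
$\Delta>0$ the relative correction alternates in sign with the length $L$ and
decays as $L^{-2\gamma/(\pi-\gamma)}$. For $\Delta\le0$ it is of order
$L^{-2}$. No assumption on the Bethe roots or on the continuum limit is made:
we locate the roots for every $L$ and prove that, after rescaling, they
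converge to the eigenvalues of a Dirac operator on the half line.
\end{abstract}
\maketitle

\section{Introduction}
Conformal field theory predicts the $1/L$ term in the ground-state energy of a
critical chain of length $L$ \cite{BCN} and attributes the corrections to this
term to irrelevant operators \cite{Cardy}. The exponents of the corrections
follow from the operator content, but their amplitudes have to be extracted
from the lattice model. For the periodic XXZ chain Lukyanov has found the
leading couplings by matching perturbation theory with the Bethe ansatz
\cite{Luk}, and a rigorous analysis of the Bethe equations has been given by
Kozlowski \cite{Koz}. Recently, the correspondence between ordinary
differential equations and integrable models \cite{DT} has been used to
generate the $1/L$ series for one special anisotropy and diagonal twist
\cite{APT}.

Less is known when the twist is anti-diagonal, so that the magnetization is
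not conserved. The hamiltonian is then
\begin{equation}\label{ham}
 \mathcal H=\sum_{j=1}^L\bigl[\sigma^x_j\sigma^x_{j+1}+\sigma^y_j\sigma^y_{j+1}
 +\cos\gamma\,\sigma^z_j\sigma^z_{j+1}\bigr],\qquad
 \sigma^\alpha_{L+1}=\sigma^x_1\sigma^\alpha_1\sigma^x_1 ,
\end{equation}
and we take $0<\gamma<\pi$ and $L\ge2$. Let $\mathcal L_j(\lambda)$ be the
six-vertex Lax operator with weights $\sinh(\lambda\pm\frac\eta2)$ and
$\sinh\eta$, where $\eta=\I\gamma$. The transfer matrices
$t(\lambda)=\tr_0[\sigma^x_0\mathcal L_L(\lambda)\cdots\mathcal L_1(\lambda)]$
commute, and $\mathcal H=2\sinh\eta\,(\ln t)'(\frac\eta2)-L\cosh\eta$. Their
spectrum has been characterized by Baxter's method \cite{BBOY}, by fusion and
separation of variables \cite{NWF,Nic,NT}, and by an inhomogeneous
$TQ$-equation \cite{CYSW}. For studies of the thermodynamic limit see
\cite{thermo}.

We write the ground-state energy as
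\begin{equation}\label{Rdef}
 E_{\rm GS}(L)=L\varepsilon_\infty+\frac{\pi v_F}{6L}\Bigl(\frac12+R(L)\Bigr),
 \qquad v_F=\frac{2\pi}{\gamma}\sin\gamma ,
\end{equation}
where $\varepsilon_\infty$ is the bulk energy density. The constant $\frac12$
corresponds to the conformal weights $(\frac1{16},\frac1{16})$ \cite{ABGR}.
Niekamp, Wirth and Frahm \cite{NWF} inferred the configuration of Bethe roots
from short chains and solved the Bethe equations numerically for several
$\gamma\le\pi/2$. Guided by the operator content, they fitted their data by
$R(L)\propto L^{-2\gamma/(\pi-\gamma)}$ with a free amplitude.

In this paper we prove this law for $\gamma<\pi/2$, compute its amplitude, and
find what replaces it for $\gamma\ge\pi/2$. With
\begin{equation}
 M=\frac{\gamma}{\pi-\gamma},\qquad
 b=\int_0^1\sqrt{1-t^{2M}}\,\dv t
 =\frac{\sqrt\pi\,\Gamma(1+\frac1{2M})}{2\,\Gamma(\frac32+\frac1{2M})}
\end{equation}
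our result for fixed $\gamma$ and $L\to\infty$ reads
\begin{equation}\label{main}
 R(L)=\begin{cases}
 (-1)^LA\,L^{-2M}+o(L^{-2M}), & 0<\gamma<\pi/2,\\
 B\,L^{-2}+o(L^{-2}), & \pi/2\le\gamma<\pi,
 \end{cases}
\end{equation}
where
\begin{align}
 A&=\frac3\pi\,\Gamma(1+M)^2\sin(\pi M)\Bigl(\frac b2\Bigr)^{2M},\label{A}\\
 B&=\frac{\pi}{96}\cot\frac{\pi}{2M}
 -\frac{M(14M^2-9M-9)\,b^3}{90\sqrt\pi}\,
 \frac{\Gamma(\frac52+\frac3{2M})}{\Gamma(\frac3{2M})}.\label{B}
\end{align}

In Section~\ref{sec:spec} we establish the root configuration of the ground
state for all $L$ and $\gamma$, and we construct a solution of the limiting
functional equation from a Dirac operator. In Section~\ref{sec:fss} we express
$R(L)$ through moments of the root distribution near its two edges, prove that
both edges converge to the Dirac spectrum, and evaluate the moments.
Throughout we use
\begin{equation}
 \omega=\e^{\I\gamma/2},\qquad \kappa=1+M=\frac{\pi}{\pi-\gamma},\qquad
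 p=\frac\pi\gamma=\frac\kappa M .
\end{equation}

\section{Solution of the spectral problem for the ground state}
\label{sec:spec}
The eigenvalues $\Lambda(\lambda)$ of $t(\lambda)$ are described by the
$TQ$-equation \cite{BBOY,NWF}
\begin{equation}\label{tq0}
 \Lambda(\lambda)q(\lambda)=\sinh^L(\lambda+\tfrac\eta2)\,q(\lambda-\eta)
 -\sinh^L(\lambda-\tfrac\eta2)\,q(\lambda+\eta).
\end{equation}
We use the following theorem of Niccoli and Terras \cite{NT}. Let $\eta$ be
incommensurate with $\I\pi$ and let the chain have generic inhomogeneities
$\delta_n$, so that $\sinh^L(\lambda\pm\frac\eta2)$ becomes
$\prod_n\sinh(\lambda-\delta_n\pm\frac\eta2)$. Then every eigenvalue satisfies
(\ref{tq0}) with some $q(\lambda)=\prod_{j=1}^L\sinh\frac12(\lambda-\lambda_j)$.

For imaginary $\eta$ and real $\delta_n$ one has
$t(\lambda)^\dagger=-t(\bar\lambda)$, and the joint eigenbasis is orthonormal.
We normalize the coefficient vector of $q$ to unit length. Passing to a
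subsequence, we can then remove both the inhomogeneities and the restriction
on $\eta$. In terms of $\zeta=\e^\lambda$, $T=(-2\zeta)^L\Lambda$ and
$Q\propto\zeta^{L/2}q$, every eigenvalue therefore admits a polynomial $Q\ne0$
of degree at most $L$ with
\begin{equation}\label{tq}
 T(\zeta)Q(\zeta)=\phi(\omega\zeta)Q(\zeta/\omega^2)
 -\phi(\zeta/\omega)Q(\omega^2\zeta),\qquad \phi(\zeta)=(1-\zeta^2)^L .
\end{equation}
Here $T$ is an odd polynomial of degree less than $2L$ with imaginary
coefficients. In particular $Q(-\zeta)$ solves (\ref{tq}) for $-T$.

To identify the ground states we rotate every second spin by $\pi$ about the
$z$-axis and, if $L$ is odd, all spins by a further $\pi/2$. All off-diagonal
elements of $\mathcal H$ are then non-positive. Since $\mathcal H$ is
irreducible in each of the sectors $\prod_j\sigma^z_j=\pm1$, each sector has a
unique lowest state by the Perron--Frobenius theorem. The transfer matrix
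exchanges the sectors and $t(\frac\eta2)$ is invertible. Hence the lowest level
is exactly two-fold degenerate. It carries a pair of eigenvalues $\pm T$ which
depends continuously on $\gamma$.

\subsection{Quantum Wronskian and location of the Bethe roots}
Let $Q$ and $\tilde Q$ have degree at most $L$ and solve (\ref{tq}) for $T$
and $\mp T$, respectively. For
$W_\pm(\zeta)=Q(\omega\zeta)\tilde Q(\zeta/\omega)\pm
Q(\zeta/\omega)\tilde Q(\omega\zeta)$, elimination of $T$ gives
\[
 \phi(\omega\zeta)W_\pm(\zeta/\omega)=\pm\phi(\zeta/\omega)W_\pm(\omega\zeta).
\]
The two factors $\phi$ are coprime, so $\phi$ divides $W_\pm$. Comparing
degrees we get $W_\pm=W_\pm(0)\phi$. This has two consequences.

First, $W_-=0$, so the ratio $\tilde Q/Q$ of two solutions for the same $T$ is
invariant under $\zeta\to\omega^2\zeta$. If $Q$ has $L$ zeroes and this
rotation maps none of them to a zero, the ratio has no poles. Such a $Q$ is
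therefore unique up to a factor. Second, for $Q(0)=1$ and
$\tilde Q(\zeta)=Q(-\zeta)$ we obtain the quantum Wronskian (cf.\ \cite{NT})
\begin{equation}\label{wr}
 Q(\omega\zeta)Q(-\zeta/\omega)+Q(\zeta/\omega)Q(-\omega\zeta)=2\phi(\zeta).
\end{equation}

We call $Q$ \emph{alternating} if
\begin{equation}\label{alt}
 Q(\zeta)=\prod_{j=1}^L\Bigl(1+(-1)^j\frac{\zeta}{\zeta_j}\Bigr),\qquad
 0<\zeta_1<\dots<\zeta_L .
\end{equation}
The zeroes and poles of $m(\zeta)=Q(-\zeta)/Q(\zeta)$ then interlace, and $m$
is a Herglotz function, i.e.\ $\im m>0$ for $\im\zeta>0$. Conversely, a real
$Q$ of degree $L$ with $Q(0)=1$ is alternating if $m$ is a Herglotz function of
degree $L$. We show by continuity in $\gamma$ that one of the two ground states
has an alternating $Q$.

We start at $\gamma=\pi/2$. After a Jordan--Wigner transformation and
$c_j\to\I^jc_j$, the hamiltonian in either sector describes two Majorana
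chains of length $L$ whose ends are joined by an $O(2)$ reflection. Thus one of
them is periodic and the other anti-periodic. The former has a zero mode, so
the parity constraint costs no energy and
\begin{equation}\label{ff}
 E_{\rm GS}=-2\sum_{k=1}^{L-1}\sin\frac{\pi k}{L}=-2\cot\frac{\pi}{2L}.
\end{equation}
Write $Q=Q_e-Q_o$ with $Q_e$ even and $Q_o$ odd, and let
$\phi_\pm=(1\mp\I\zeta^2)^L$. Equation (\ref{tq}) splits into
\[
 T(\zeta)Q_e(\zeta)=(\phi_++\phi_-)Q_o(\I\zeta),\qquad
 T(\zeta)Q_o(\zeta)=(\phi_--\phi_+)Q_e(\I\zeta).
\]
Neither part of $Q$ can vanish identically, hence
$T(\zeta)T(\I\zeta)=\phi_+^2-\phi_-^2$. With $t_k=\tan\frac{\pi k}{2L}$ this
gives $T=\pm2\I\sqrt L\,\zeta\prod_{k=1}^{L-1}(1+\epsilon_k\zeta^2/t_k)$ for
some signs $\epsilon_k$. The corresponding energy is
$-2\sum_k\epsilon_k\sin\frac{\pi k}L$, so (\ref{ff}) forces all $\epsilon_k=1$.
For the upper overall sign the two equations are solved by
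\[
 Q_e=\prod_{k\ \rm odd}(1-\zeta^2/t_k),\qquad
 Q_o=\sqrt L\,\zeta\prod_{k\ \rm even}(1-\zeta^2/t_k),\qquad 0<k<L .
\]
These polynomials have interlacing zeroes. Therefore $Q_o/Q_e$ and
$m=(Q_e+Q_o)/(Q_e-Q_o)$ are Herglotz functions of degree $L$, and $Q$ is
alternating.

The set of $\gamma$ with an alternating ground-state solution is open. Indeed,
such a solution at $\gamma_0$ is unique, so the normalized solutions
$Q_\gamma$ approach it, up to a phase, as $\gamma\to\gamma_0$. The uniqueness
criterion then applies to $Q_\gamma$ as well. Since $T$ has imaginary
coefficients, the complex conjugate polynomial solves the same equation. Hence
$Q_\gamma$ is real up to a factor, and its simple zeroes stay real and ordered.

The set is also closed. Let $Q_n$ be alternating solutions for
$\gamma_n\to\gamma$. If their coefficients were unbounded, a limit $Q\neq0$ of
$Q_n/\|Q_n\|$ would satisfy (\ref{wr}) with zero on the right, that is
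$m(\omega^2\zeta)=-m(\zeta)$. Then $m$ would take real values in the upper half
plane, where $\im m\ge0$. It would be constant and hence zero, which is absurd.
So a subsequence of $Q_n$ converges. By (\ref{wr}) we have $\prod_j\zeta_j=1$,
and the limit is of the form (\ref{alt}) with weak inequalities between the
$\zeta_j$. An equality $\zeta_j=\zeta_{j+1}$ would give $Q(\pm\zeta_j)=0$,
contradicting (\ref{wr}) at $\zeta=\omega\zeta_j$.

We conclude that \emph{for all $L\ge2$ and $0<\gamma<\pi$ the two ground states
are described by $Q(\zeta)$ and $Q(-\zeta)$ with $Q$ alternating}. Ordered by
their real parts $x_j=\ln\zeta_j$, the Bethe roots lie in turn on the lines
$\im\lambda=0$ and $\im\lambda=\pi$.

\subsection{Counting functions}\label{sec:count}
Let $n_1(x)$ and $n_2(x)$ be the numbers of odd and of even $j$ with $x_j<x$,
and put
\begin{equation}\label{Z}
 Z_1(x)=\frac1\pi\arg\frac{Q(\omega^2\e^x)}{\phi(\omega\e^x)},\qquad
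 Z_2(x)=\frac1\pi\arg\frac{Q(-\omega^2\e^x)}{\phi(\omega\e^x)},
\end{equation}
with the continuous branches which vanish at $x=-\infty$. By (\ref{wr}),
\[
 \frac{2\phi(\omega\zeta)}{Q(\omega^2\zeta)}=Q(-\zeta)+m(\omega^2\zeta)Q(\zeta),
 \qquad
 \frac{2\phi(\omega\zeta)}{Q(-\omega^2\zeta)}
 =Q(\zeta)+\frac{Q(-\zeta)}{m(\omega^2\zeta)} .
\]
For $\zeta>0$ the imaginary part of the first expression has the sign of
$Q(\zeta)$, and its real part at $\zeta_1,\zeta_3,\dots$ has the signs
$+,-,\dots$. The imaginary part of the second has the sign of $-Q(-\zeta)$, and
its real part at $\zeta_2,\zeta_4,\dots$ has the signs $-,+,\dots$. Therefore
\begin{equation}\label{ineq}
 n_1-1\le Z_1\le n_1,\qquad n_2\le Z_2\le n_2+1 ,
\end{equation}
with equality only at the roots. In particular $Z_1(x_{2k-1})=k-1$ and
$Z_2(x_{2k})=k$. These are the Bethe integers observed in \cite{NWF}.

The functions $s_1=Z_1-n_1+\frac12$ and $s_2=Z_2-n_2-\frac12$ thus equal
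$\{Z_\alpha\}-\frac12$ almost everywhere, where $\{\cdot\}$ is the fractional
part. We introduce
\begin{equation}
\begin{aligned}
 Z_+&=Z_1+Z_2, & n_+&=n_1+n_2, & s_+&=s_1+s_2,\\
 Z_-&=Z_2-Z_1-\tfrac12,\quad & n_-&=n_2-n_1+\tfrac12,\quad & s_-&=s_2-s_1 .
\end{aligned}
\end{equation}
Then $s_\pm=Z_\pm-n_\pm$, $n_-=\frac12(-1)^{n_+}$ and $|s_+|+|s_-|\le1$. Let
$f_\gamma(x)=\sin\gamma/[2\pi(\cosh x-\cos\gamma)]$,
$K_\pm=f_\gamma\mp f_{\pi-\gamma}$ and $\Phi(x)=\int_{-\infty}^{2x}f_\gamma$.
Inserting (\ref{alt}) into (\ref{Z}) we find
\begin{equation}\label{bae}
 Z_+=2L\Phi-K_+*n_+,\qquad Z_-=-K_-*n_- .
\end{equation}
The kernels have the Fourier transforms
\begin{equation}\label{K}
 \hat K_+(k)=\frac{\sinh(\frac\pi2-\gamma)k}{\sinh\frac\pi2k},\qquad
 \hat K_-(k)=\frac{\cosh(\frac\pi2-\gamma)k}{\cosh\frac\pi2k}.
\end{equation}
It follows that $s_+(\pm\infty)=0$ and $|s_-(\pm\infty)|=1$. Finally, we take
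the logarithmic derivative of (\ref{tq0}) at $\lambda=\eta/2$ and average over
the two ground states. This gives
\begin{equation}\label{E}
 E_{\rm GS}=L\cos\gamma-2\pi\sin\gamma\sum_{j=1}^L\Phi'(x_j).
\end{equation}

\subsection{A solution of the Wronskian relation from the Dirac equation}
\label{sec:dirac}
Consider the system
\begin{equation}\label{dirac}
 y_1'=-(\zeta+t^M)\,y_2,\qquad y_2'=(\zeta-t^M)\,y_1,\qquad t\ge0 .
\end{equation}
The combinations $y_1\pm y_2$ obey Schr\"odinger equations with the potentials
$t^{2M}\mp Mt^{M-1}$. Functional relations for potentials of this type are due
to Suzuki \cite{Suz}, see also \cite{DDT}. We derive what we need in a form
valid for all $M>0$.

In the variable $t^\kappa/\kappa$ the coefficient matrix of (\ref{dirac}) tends
to a constant with eigenvalues $\pm1$. So for every $\zeta$ there is a solution
$y$, unique up to a factor, which decays exponentially in $t^\kappa$. Since the
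potentials are confining, the spectrum is discrete and the Weyl function
$m(\zeta)=y_1(0)/y_2(0)$ is meromorphic. From
$(\im y_1\bar y_2)'=-|y|^2\im\zeta$ we see that $y_1/y_2$ is a Herglotz
function for every $t$. Moreover $m(0)=1$ and $m(-\zeta)=1/m(\zeta)$. The poles
of $m$, i.e.\ the eigenvalues for the boundary condition $y_2(0)=0$, therefore
form an alternating sequence $\zeta_1,-\zeta_2,\zeta_3,\dots$. We define $x_j$
and $n_\pm$ for this sequence as before.

For $\zeta=r>0$ the Pr\"ufer angle $\alpha$, with $\tan\alpha=y_2/y_1$, can be
taken in $(0,\pi/2)$ for $t^M\ge r$, because $y_1y_2$ decreases to zero there.
Then $n_+(\ln r)=-\frac2\pi\alpha(0)+O(1)$. For $t^M<r$ let
$\tan\tilde\alpha=S\tan\alpha$ with $S^2=(r+t^M)/(r-t^M)$. This angle satisfies
$|\tilde\alpha-\alpha|<\pi/2$ and
\[
 \tilde\alpha'=\sqrt{r^2-t^{2M}}+\tfrac12(\ln S)'\sin2\tilde\alpha .
\]
We integrate up to the point where $r-t^M=\delta=r^{-1-2/M}$. As $S$ is
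monotonic, the last term contributes $O(\ln r)$. On the rest of the interval we
use the constant $S=\sqrt{2r/\delta}$, for which
$0\le\tilde\alpha'\le\sqrt2\,r^{-1/M}$, so the angle changes by $O(1)$. Hence
\begin{equation}\label{weyl}
 n_+(x)=\nu(x)+O(1+|x|),\qquad \nu(x)=\frac{2b}{\pi}\,\e^{px}.
\end{equation}
Consequently
\begin{equation}\label{Qinf}
 Q(\zeta)=\prod_{j\ge1}\Bigl(1+(-1)^j\frac{\zeta}{\zeta_j}\Bigr)
 \exp\sum_{1\le l\le p/2}\frac{\zeta^{2l}}{2l\,\zeta_j^{2l}}
\end{equation}
is an entire function of order $p$. The odd powers need no subtraction since
their sums alternate. By the product representation of meromorphic Herglotz
functions \cite{Levin} we have $m(\zeta)=Q(-\zeta)/Q(\zeta)$.

Now define $\phi$ by (\ref{wr}). We claim that it has no zeroes. Following
\cite{DT,Suz} we rotate $t$. With $\tilde t=\e^{\I(\pi-\gamma)}t$, the pair
$(y_1(\tilde t),-y_2(\tilde t))$ solves (\ref{dirac}) with the parameter
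$\zeta/\omega^2$. If $\phi(\zeta/\omega)=0$, its initial value is proportional
to that of the decaying solution. As a function of $t^\kappa$, $y$ is then of
exponential type in the upper half plane and decays exponentially along both
halves of the real axis. Such a function vanishes identically by Carlson's
theorem \cite{Boas}, a contradiction. Thus $\ln\phi$ is an even polynomial. For
$\gamma>\pi/2$ we have $p<2$, so that $\phi=1$.

The derivation of (\ref{ineq}) and of $Z_-=-K_-*n_-$ applies to (\ref{Qinf})
without change. To treat $Z_+$ we use
$\mathcal D=\prod_{l=0}^N(\partial_x-2l)$ with $N$ large. This operator removes
the contributions of $\ln\phi$ and of the convergence factors, and
$\mathcal DK_+(x)=O(\e^{(2N+2)x})$ as $x\to-\infty$. Hence
$\mathcal DZ_+=-(\mathcal DK_+)*n_+$, while $(\mathcal DK_+)*\nu$ is a multiple
of $\nu$. The function $Z_+-\nu+K_+*(n_+-\nu)$ is therefore annihilated by
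$(\partial_x-p)\mathcal D$. It grows at most linearly, by (\ref{ineq}) and
(\ref{weyl}), and it vanishes at $-\infty$. So it is zero, and the Dirac
spectrum satisfies (\ref{ineq}) together with
\begin{equation}\label{edge}
 Z_+=\nu-K_+*(n_+-\nu),\qquad Z_-=-K_-*n_- .
\end{equation}

\section{Finite-size corrections to the ground-state energy}\label{sec:fss}
\subsection{Integral equations and a sum rule}
We return to the finite chain. Since $1+\hat K_\pm>0$, we can eliminate
$n_\pm=Z_\pm-s_\pm$ from (\ref{bae}):
\begin{equation}\label{nlie}
 Z_+=LD+F_+*s_+,\qquad Z_-=F_-*s_- .
\end{equation}
Here $D(x)=\frac2\pi\arctan\e^{px}$ has the derivative
$\rho(x)=1/(\gamma\cosh px)$, and
\begin{equation}\label{F}
 \hat F_+=\frac{\sinh(\frac\pi2-\gamma)k}
 {2\sinh\frac{(\pi-\gamma)k}2\cosh\frac{\gamma k}2},\qquad
 \hat F_-=\frac{\cosh(\frac\pi2-\gamma)k}
 {2\cosh\frac{(\pi-\gamma)k}2\cosh\frac{\gamma k}2}.
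\end{equation}
These are equations of the type introduced in \cite{NLIE}, written on the real
axis. The kernels $F_\pm$ are even and analytic in a strip. Their asymptotic
expansions, which may be differentiated, come from the poles of (\ref{F}). In
the upper half plane these lie among the points $\I(2j-1)p$ and $2\I j\kappa$
for $F_+$, and among $\I(2j-1)p$ and $\I(2j-1)\kappa$ for $F_-$, with $j\ge1$.

We insert $n_+=LD-s_++F_+*s_+$ into (\ref{E}) and use
$\Phi'-F_+*\Phi'=\rho/2$. This gives (\ref{Rdef}) with
$\varepsilon_\infty=\cos\gamma-2\pi\sin\gamma\int\rho\,\Phi'$ and
\begin{equation}\label{R1}
 \tfrac12+R(L)=3L\int\tanh(px)\rho(x)s_+(x)\,\dv x .
\end{equation}

All our estimates rest on the boundedness of $s_\pm$. Put $w=1+L\rho$. By
(\ref{nlie}), $Z_\alpha'=\frac12L\rho+O(1)$ and all higher derivatives are
$O(w)$, uniformly in $x$ and $L$. For a bounded $1$-periodic function $P$ with
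zero mean and any $N$ it follows that, as a distribution,
\begin{equation}\label{osc}
 P(Z_\alpha(x))=\sum_{k=0}^N\partial_x^k\,r_k(x),\qquad
 |r_k|\le C_N\,w^{-N}.
\end{equation}
To see this, use a smooth cutoff to absorb the region where $w$ is below a
large constant into $r_0$. Elsewhere $Z_\alpha'\ge w/4$, and we iterate the
identity
\[
 gP(Z_\alpha)=\bigl[(g/Z_\alpha')P_1(Z_\alpha)\bigr]'
 -(g/Z_\alpha')'P_1(Z_\alpha),
\]
where $P_1$ is the periodic primitive of $P$ with zero mean. Each step gains a
factor $w^{-1}$. Equation (\ref{osc}) applies to $s_\alpha$ and to
$s_\alpha^2-\frac1{12}$.

Choose a smooth $\vartheta$ with $\vartheta(x)=1$ for $x\le-1$ and
$\vartheta(x)+\vartheta(-x)=1$. We split $s_\pm$ into
$s^\ell_\pm=\vartheta s_\pm$ and $s^r_\pm=(1-\vartheta)s_\pm$, and define
\begin{equation}
 X_\pm=\iint s_\pm^\ell(x)F_\pm'(x-x')s^r_\pm(x')\,\dv x\,\dv x',\qquad
 X=X_++X_- .
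\end{equation}
The next step is a finite-size version of the dilogarithm calculation of
\cite{NLIE}. We integrate the identity
\[
 s_+Z_+'+s_-Z_-'=\bigl(s_1^2+s_2^2-\tfrac16\bigr)'
\]
against $\vartheta$. Since $s_\alpha^2(\pm\infty)=\frac14$, the right-hand side
gives $-\frac13+O(L^{-N})$ by (\ref{osc}). On the left we insert (\ref{nlie}).
If $g-c\,1_{x<0}$ is integrable, then $\int g\,(F_\pm'*g)=-\frac12c^2\hat
F_\pm(0)$, because all terms containing the integrable part cancel for an odd
kernel. For $g=s^\ell_+$ this is $0$, and for $g=s^\ell_-$ it is $-\frac14$.
Together with the same calculation for $1-\vartheta$ we obtain
\begin{equation}\label{sum}
 L\!\int\!\rho s^\ell_+=-\tfrac1{12}-X+O(L^{-N}),\qquad
 L\!\int\!\rho s^r_+=\tfrac1{12}+X+O(L^{-N}).
\end{equation}

Let $x_L=p^{-1}\ln(L/b)$ and define for $z>0$ the moments
\begin{equation}
 J_\pm^\ell(z)=\int s^\ell_\pm(x)\,\e^{z(x+x_L)}\dv x,\qquad
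 J_\pm^r(z)=\int s^r_\pm(x)\,\e^{-z(x-x_L)}\dv x .
\end{equation}
They are bounded uniformly in $L$ by (\ref{osc}), since $w$ is comparable to
$1+\e^{p(x_L-|x|)}$. The same bound controls the remainder when a smooth kernel
is replaced by its leading exponential. Thus, if
$F_\pm(x)=c\,\e^{-z|x|}+O(\e^{-z'|x|})$ with $z'>z$, then
\begin{equation}\label{X}
 X_\pm=zc\,J^\ell_\pm(z)J^r_\pm(z)\,(b/L)^{2z/p}+O(L^{-2z'/p}).
\end{equation}
In particular $X\to0$, and (\ref{sum}) gives
\begin{equation}\label{J1}
 \lim_{L\to\infty}J_+^\ell(p)=-\frac{\gamma}{24\,b}.
\end{equation}
We now use (\ref{sum}) in (\ref{R1}), together with
$(1\pm\tanh px)\rho=\frac4\gamma\e^{\pm3px}+O(\e^{\pm5px})$. The constant
$\frac12$ cancels and we are left with
\begin{equation}\label{R2}
 R(L)=6X+\frac{12\,b^3}{\gamma L^2}\bigl[J^\ell_+(3p)-J^r_+(3p)\bigr]+O(L^{-4}).
\end{equation}

\subsection{Scaling limit of the Bethe roots}\label{sec:lim}
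To find the limits of the moments we shift the origin to $-x_L$. Then $LD$
tends to $\nu$ from below, and $n_+=LD+O(1)$. Any sequence of lengths has a
subsequence along which every shifted root converges in $[-\infty,\infty)$ and
the $Z_\alpha$ converge locally uniformly. The limit satisfies (\ref{ineq}) and
\begin{equation}\label{edge2}
 Z_+=\nu+F_+*s_+,\qquad Z_-=F_-*s_- ,
\end{equation}
which is equivalent to (\ref{edge}). If $k$ roots escaped to $-\infty$, then
(\ref{edge}) would give $s_+(-\infty)=-2k(1-\gamma/\pi)$ and
$|s_-(-\infty)|=1$. Since $|s_+|+|s_-|\le1$, we must have $k=0$.

For any solution of (\ref{ineq}) and (\ref{edge2}) the $Z_\alpha$ are analytic
and not constant. Hence $s_\alpha=\{Z_\alpha\}-\frac12$ almost everywhere, and
(\ref{osc}) holds with $w=1+\e^{px}$. The moments
$J_\pm(z)=\int s_\pm\e^{zx}\dv x$ therefore exist as limits with a smooth
cutoff. Moreover, if $G(x)-c\,\e^{-zx}$ and its derivatives are
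$O(\e^{-z'x})$, then
\begin{equation}\label{conv}
 (G*s_\pm)(x)=c\,J_\pm(z)\,\e^{-zx}+O(\e^{-z'x}).
\end{equation}
We now show that the limit is the Dirac spectrum. The argument depends on the
sign of $\Delta$.

For $\gamma\le\pi/2$ let $\delta n$ and $\delta Z$ be the differences between
the two solutions of (\ref{ineq}) and (\ref{edge}). By (\ref{edge2}) and
(\ref{conv}), $\delta Z_\alpha=O(\e^{-\epsilon x})$ for some $\epsilon>0$,
whereas $Z_\alpha'$ grows like $\e^{px}$. So the $j$-th roots differ by
$O(j^{-1-\epsilon/p})$, and $\delta n_\alpha$ is bounded and integrable. The
inequalities (\ref{ineq}) imply $\delta n_\alpha\,\delta Z_\alpha\ge0$
pointwise. Hence
\[
 0\le2\sum_{\alpha=1,2}\int\delta n_\alpha\,\delta Z_\alpha
 =\sum_\pm\int\delta n_\pm\,\delta Z_\pm
 =-\sum_\pm\int\hat K_\pm\,|\widehat{\delta n}_\pm|^2\,\frac{\dv k}{2\pi}.
\]
Both $\hat K_\pm$ are non-negative in this regime. It follows that
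$\delta Z_\pm=-K_\pm*\delta n_\pm=0$, and the two solutions coincide.

For $\gamma>\pi/2$ we have $p<2$. The uniform bound $n_+\le\nu+O(1)$ and the
alternation of signs show that the polynomials $Q(\zeta\e^{-x_L})$ converge
locally uniformly to a product of the form (\ref{Qinf}). Also
$\phi(\zeta\e^{-x_L})\to1$. Thus both the limit and the Dirac solution have
order less than two and satisfy (\ref{wr}) with $\phi=1$. In terms of
$Q=Q_e-Q_o$ this equation reads
\begin{equation}\label{eo}
 Q_e(\omega^2\zeta)Q_e(\zeta)-Q_o(\omega^2\zeta)Q_o(\zeta)=1 .
\end{equation}
The ratio $Q_o/Q_e=(m-1)/(m+1)$ is a Herglotz function. By Hadamard's theorem
\[
 Q_e=\prod_{k\ \rm odd}(1-\zeta^2/a_k^2),\qquad
 Q_o=c\,\zeta\prod_{k\ \rm even}(1-\zeta^2/a_k^2),
\]
with $c>0$ and $\zeta_k<a_k<\zeta_{k+1}$. For $\zeta>0$ the numbers
$Q_e(\omega^2\zeta)$ and $Q_o(\omega^2\zeta)$ are linearly independent over the
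reals. By (\ref{eo}), $Q_o(\omega^2\zeta)$ is then real precisely when
$Q_e(\zeta)=0$, and vice versa. The phase
$\theta(u)=\arg(1-u^2\e^{2\I\gamma})$ is strictly increasing in $u>0$ for
$\gamma>\pi/2$. Therefore
\begin{equation}\label{ab}
\begin{aligned}
 \sum_{k\ \rm even}\theta(a_j/a_k)&=\tfrac\pi2(j+1)-\gamma &&(j\text{ odd}),\\
 \sum_{k\ \rm odd}\theta(a_j/a_k)&=\tfrac\pi2\,j &&(j\text{ even}).
\end{aligned}
\end{equation}
Uniqueness now follows from a comparison of the kind used by Avila
\cite{Avila}. Our two solutions $a$ and $\tilde a$ both behave as
$(\pi j/2b)^{1/p}$ for large $j$. If $\sup_j\tilde a_j/a_j>1$, the supremum is
attained at some $j$. Then $\tilde a_j/\tilde a_k\ge a_j/a_k$ for all $k$, with
strict inequality for large $k$, which contradicts (\ref{ab}). By symmetry
$a=\tilde a$, and (\ref{eo}) fixes $c$.

We have shown that \emph{for each fixed $j$ the rescaled Bethe root
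$(L/b)^{\gamma/\pi}\e^{\lambda_j}$ converges to the $j$-th eigenvalue, ordered
by modulus, of (\ref{dirac}) with $y_2(0)=0$}. The tails of the moments are
uniformly small by (\ref{osc}), so the moments converge as well.

Only (\ref{wr}) and (\ref{alt}) were used in this argument. Both properties
are preserved by the reflection $\zeta_j\to1/\zeta_{L+1-j}$, which by
(\ref{bae}) replaces $s_+(x)$ with $-s_+(-x)$ and $s_-(x)$ with
$(-1)^Ls_-(-x)$. With $J_\pm$ the moments of the Dirac solution we get
\begin{equation}\label{Jlim}
 J^\ell_\pm(z)\to J_\pm(z),\qquad J^r_+(z)\to-J_+(z),\qquad
 (-1)^LJ^r_-(z)\to J_-(z).
\end{equation}

\subsection{The amplitude for $\gamma<\pi/2$}
The moments can be read off from (\ref{dirac}) at $\zeta=\I r$ with
$r\to\infty$. There we may take $y_2=\bar y_1$ and write
$y_1/y_2=\I\e^{-\I\psi}$ with $|\psi|<\pi/2$. Then
\begin{equation}\label{ric}
 \psi'=2r\sin\psi-2t^M\cos\psi,\qquad
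 (\ln|y_2|)'=-r\cos\psi-t^M\sin\psi .
\end{equation}
The bounded function $u=\tan(\psi/2)$ obeys $u'=2ru-t^M(1-u^2)$, so
\[
 u(t)=\int_t^\infty\e^{-2r(t'-t)}\,t'^M\bigl(1-u(t')^2\bigr)\dv t' .
\]
Hence $0<\psi<\pi/2$, and $u\to0$ as $r\to\infty$ at fixed $rt$. Dominated
convergence gives
\begin{equation}\label{psi0}
 \psi(0)=2^{-M}\Gamma(\kappa)\,r^{-\kappa}(1+o(1)).
\end{equation}
On the other hand, the product formula for $m$ yields
$\psi(0)=(\operatorname{sech}*\,n_-)(\ln r)$. With $n_-=F_-*s_--s_-$ this
becomes
\begin{equation}\label{Gm}
 \psi(0)=-\pi\,(G_-*s_-)(\ln r),\qquad
 \hat G_-=\frac{1}{2\cosh\frac{(\pi-\gamma)k}2\cosh\frac{\gamma k}2}.
\end{equation}

For $\gamma<\pi/2$ we have $\kappa<p$, and the pole at $\I\kappa$ dominates:
\[
 G_-(x)\simeq\frac{\kappa\,\e^{-\kappa|x|}}{\pi\cos(\pi M/2)},\qquad
 F_-(x)\simeq\frac\kappa\pi\tan\frac{\pi M}2\,\e^{-\kappa|x|}.
\]
Comparing (\ref{psi0}) with (\ref{Gm}) by means of (\ref{conv}) we find
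\begin{equation}
 J_-(\kappa)=-\frac{2^{-M}\Gamma(\kappa)}{\kappa}\cos\frac{\pi M}{2}.
\end{equation}
The kernel $F_+$ decays with an exponent larger than $\kappa$, and $M<1$. So
all terms of (\ref{R2}) other than $6X_-$ are $o(L^{-2M})$. Equations (\ref{X})
and (\ref{Jlim}) now give
\[
 R(L)=(-1)^L\,\frac{6\kappa^2}{\pi}\tan\frac{\pi M}2\,J_-(\kappa)^2
 \Bigl(\frac bL\Bigr)^{2M}+o(L^{-2M}),
\]
which is the first line of (\ref{main}) with the amplitude (\ref{A}).

\subsection{The amplitude for $\gamma\ge\pi/2$}
At $\gamma=\pi/2$, Eq.~(\ref{ff}) gives $L^2R(L)\to\pi^2/120$, which is the
value of (\ref{B}) at $M=1$. Let now $M>1$, so that $p<\kappa$. The leading
poles of $\hat F_\pm$ and $\hat G_-$ lie at $\I p$. Since (\ref{psi0}) contains
no term $r^{-p}$, Eq.~(\ref{Gm}) implies $J_-(p)=0$, and $X_-=o(L^{-2})$. From
$F_+(x)\simeq-\gamma^{-1}\cot\frac{\pi}{2M}\,\e^{-p|x|}$ and
Eqs.~(\ref{X})--(\ref{R2}) and (\ref{Jlim}) we obtain
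\begin{equation}\label{B1}
 \lim_{L\to\infty}L^2R(L)=\frac\pi{96}\cot\frac{\pi}{2M}
 +\frac{24\,b^3}{\gamma}J_+(3p).
\end{equation}

It remains to compute $J_+(3p)$. We put $\sigma=3/(2M)$ and first assume
$M\ne\frac32$, i.e.\ $2\kappa\ne3p$. By (\ref{Qinf}) and (\ref{edge2}),
\[
 2\ln|Q(\I\e^x)|=(1+\tanh)*n_+={\rm const}\cdot\e^{px}+G_+*s_+ ,
\]
where $G_+(-\infty)=0$ and $G_+'$ has the Fourier transform
$-\pi k/[2\sinh\frac{(\pi-\gamma)k}2\cosh\frac{\gamma k}2]$. The pole at
$3\I p$ contributes $-\pi\e^{-3px}/(\gamma\sin\pi\sigma)$ to $G_+$. We apply
(\ref{conv}) term by term; the constant $G_+(\infty)$ is harmless since $s_+$
decays exponentially at $-\infty$. If $C$ is the coefficient of $r^{-3p}$ in
the expansion of $\ln|Q(\I r)|$, this shows
\begin{equation}\label{J3}
 J_+(3p)=-\frac{2\gamma}{\pi}\,C\sin\pi\sigma .
\end{equation}

For $M>1$ we can normalize $y$ by $\e^{t^\kappa/\kappa}y\to(1,1)$. Indeed,
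$g=\frac12\e^{t^\kappa/\kappa}(y_1+y_2)$ then solves
\[
 g(t)=1-\zeta^2\int_t^\infty\dv t'\,g(t')\int_t^{t'}\dv t''\,
 \e^{-2(t'^\kappa-t''^\kappa)/\kappa},
\]
and the inner integral has the integrable bound $O((1+t')^{-M})$. So $y_2(0)$
is entire in $\zeta$ of order at most two, and it differs from $Q(\zeta)$ by a
factor $\e^{{\rm const}\cdot\zeta^2}$. Therefore $C$ is also the coefficient of
$r^{-3p}$ in $\ln|y_2(0)|$ at $\zeta=\I r$.

We introduce $h=r^{-p}$, $\tau=r^{-1/M}t$, $\Omega=\sqrt{1+\tau^{2M}}$,
$\xi=2\int_0^\tau\Omega\,\dv\tau$ and $\chi=\psi-\arctan\tau^M$. With primes
now denoting $\partial_\xi$, Eq.~(\ref{ric}) becomes
\begin{equation}\label{wkb}
 h\chi'=\sin\chi-hU,\qquad
 \ln|y_2(0)|=\frac{\rm const}{h}-\frac1{2h}\int_0^\infty(1-\cos\chi)\,\dv\xi ,
\end{equation}
where $U=M\tau^{M-1}/(2\Omega^3)$ is bounded and integrable in $\xi$. As
$|\chi|<\pi/2$, we have $\sin\chi/\chi\ge2/\pi$. Integrating (\ref{wkb}) from
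infinity thus gives $\|\chi\|_q\le\frac\pi2h\|U\|_q$ in every $L^q(0,\infty)$.
The operators $S_h=(1-h\partial_\xi)^{-1}$ are contractions, and they tend
strongly to $1$ for $q<\infty$. From $\chi=S_h(hU+\chi-\sin\chi)$ we get
$\chi/h\to U$ in these spaces, and then $\chi=hS_hU+\frac16h^3U^3+o(h^3)$ in
$L^2$. Hence
\[
 \int_0^\infty(1-\cos\chi)\,\dv\xi
 =\frac{h^2}2\|S_hU\|_2^2+\frac{h^4}{8}\int_0^\infty U^4\,\dv\xi+o(h^4).
\]
Squaring $U=(1-h\partial_\xi)S_hU$ and integrating gives
\[
 \|S_hU\|_2^2=\|U\|_2^2-h^2\|S_hU'\|_2^2-h\,(S_hU)(0)^2 .
\]
Since $U={\rm const}\cdot\xi^{M-1}+O(\xi^{3M-1})$, the last term is
${\rm const}\cdot h^{2M-1}+o(h^2)$.

For $M>\frac32$ we have $\|S_hU'\|_2^2\to\int U'^2\dv\xi$. For $1<M<\frac32$ we
write $U'=c\,\xi^{M-2}+U_1$ with $U_1=O(\min(1,\xi^{M-2}))$. By scaling, the
square of the first part contributes exactly ${\rm const}\cdot h^{2M-3}$. The
other terms tend by dominated convergence to
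$\int(U'^2-c^2\xi^{2M-4})\,\dv\xi$, which is the finite part of
$\int U'^2\dv\xi$. In both cases the $M$-dependent powers of $h$ only produce a
term $h^{2M}=r^{-2\kappa}$ in $\ln|y_2(0)|$. We are left with
$C=\frac14\int U'^2\dv\xi-\frac1{16}\int U^4\dv\xi$, that is
\[
 C=\frac{M^2}{128}\int_0^\infty\frac{\tau^{2M-4}}{\Omega^{11}}
 \Bigl(4\bigl[M-1-(2M+1)\tau^{2M}\bigr]^2-M^2\tau^{2M}\Bigr)\dv\tau .
\]
The change of variable does not affect the finite part, because
$\xi=2\tau(1+O(\tau^{2M}))$. This is a sum of three beta integrals, with the
value
\begin{equation}
 C=\frac{M(14M^2-9M-9)}{4320\sqrt\pi}\,\Gamma(1-\sigma)\,
 \Gamma(\tfrac52+\sigma).
\end{equation}
Together with (\ref{J3}) and (\ref{B1}) this proves (\ref{B}) for
$M\ne\frac32$. Finally, $J_+(3p)$ is continuous in $\gamma$: the bound
(\ref{osc}) is locally uniform in $\gamma$, and the compactness and uniqueness
arguments of Section~\ref{sec:lim} apply equally to a sequence of Dirac
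solutions with $\gamma_n\to\gamma$. Hence (\ref{B}) holds at $M=\frac32$ too,
and (\ref{main}) is established.

\subsection{Comparison with field theory and with numerical data}
The exponent $2M$ belongs to an operator of dimension $2\kappa$, the umklapp
operator identified in \cite{NWF}. Its coupling in Lukyanov's effective
hamiltonian \cite{Luk} has the modulus
$g_u=4|\Gamma(\kappa)/\Gamma(1-\kappa)|(b/\pi)^{2M}$, and (\ref{A}) can be
written as $A=12\,g_u(2\pi)^{2M}16^{-\kappa}$. The factor $16^{-\kappa}$ is the
expectation value of a vertex operator of this dimension in the twisted sector
of the free boson \cite{DFMS}. So (\ref{A}) agrees with what first-order
perturbation theory would suggest. None of this was used in the proof.

For $\gamma>\pi/2$ the dimension $2\kappa$ exceeds four. Since $B$ is analytic
in $\gamma$ and not identically zero, the law
$R(L)\propto L^{-2\gamma/(\pi-\gamma)}$ does not extend to this range, except
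possibly at the isolated zeroes of $B$.

For $\gamma=\pi/8$, $\pi/4$ and $3\pi/8$, Eq.~(\ref{A}) gives $A=0.234$,
$0.292$ and $0.206$. The values of $(-1)^LL^{2M}R(L)$ taken from Table~I of
\cite{NWF} and averaged over $L=479$ and $480$ are $0.236$, $0.292$ and
$0.206$.

\section{Summary and Conclusion}
For the XXZ chain with anti-diagonal twist and $|\Delta|<1$ we have obtained
the leading correction to the conformal term of the ground-state energy in
closed form, Eqs.~(\ref{main})--(\ref{B}). The quantum Wronskian forces the
Bethe roots to alternate between two lines. The orientation of this pattern at
the right edge of the root distribution, relative to the left edge, depends on
the parity of $L$. The interaction of the two edges therefore produces a term
with the sign $(-1)^L$, which dominates for $\Delta>0$. Its size is fixed by
the Dirac operator whose spectrum is the scaling limit of either edge.

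Our estimates hold at fixed $\gamma$. They do not cover the crossover to the
logarithmic corrections at $\gamma=0$. As the scaling limit was identified by
compactness, we have not obtained a rate for the remainders in (\ref{main}).
Such a rate would be needed to isolate the alternating term for $\Delta<0$,
where it is expected to be subleading.

\begin{thebibliography}{99}
\bibitem{BCN} H.~W.~J. Bl\"ote, J.~L. Cardy and M.~P. Nightingale, Phys. Rev.
Lett. \textbf{56}, 742 (1986); I. Affleck, ibid. \textbf{56}, 746 (1986).
\bibitem{Cardy} J.~L. Cardy, Nucl. Phys. B \textbf{270}, 186 (1986).
\bibitem{Luk} S. Lukyanov, Nucl. Phys. B \textbf{522}, 533 (1998).
\bibitem{Koz} K.~K. Kozlowski, Commun. Math. Phys. \textbf{357}, 1009 (2018).
\bibitem{DT} P. Dorey and R. Tateo, J. Phys. A \textbf{32}, L419 (1999);
V.~V. Bazhanov, S.~L. Lukyanov and A.~B. Zamolodchikov, J. Stat. Phys.
\textbf{102}, 567 (2001).
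\bibitem{APT} S.~K. Ashok, N. Primi and R. Tateo, arXiv:2611.31417.
\bibitem{BBOY} M.~T. Batchelor, R.~J. Baxter, M.~J. O'Rourke and C.~M. Yung,
J. Phys. A \textbf{28}, 2759 (1995).
\bibitem{NWF} S. Niekamp, T. Wirth and H. Frahm, J. Phys. A \textbf{42}, 195008
(2009), arXiv:0902.1079.
\bibitem{Nic} G. Niccoli, Nucl. Phys. B \textbf{870}, 397 (2013).
\bibitem{NT} G. Niccoli and V. Terras, Lett. Math. Phys. \textbf{105}, 989
(2015), arXiv:1411.6488, Sec.~5; for spin $\frac12$ see also H. Pei and
V. Terras, arXiv:2011.06109, Theorem~3.1.
\bibitem{CYSW} J. Cao, W.-L. Yang, K. Shi and Y. Wang, Phys. Rev. Lett.
\textbf{111}, 137201 (2013).
\bibitem{thermo} Z. Xin \emph{et al.}, arXiv:1804.06144; X. Le \emph{et al.},
arXiv:2108.08060; P. Sun \emph{et al.}, arXiv:2112.07180.
\bibitem{ABGR} F.~C. Alcaraz, M. Baake, U. Grimm and V. Rittenberg, J. Phys. A
\textbf{21}, L117 (1988).
\bibitem{Suz} J. Suzuki, J. Stat. Phys. \textbf{102}, 1029 (2001).
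\bibitem{DDT} P. Dorey, C. Dunning and R. Tateo, J. Phys. A \textbf{34}, 5679
(2001).
\bibitem{Levin} B.~Ya. Levin, \emph{Distribution of Zeros of Entire Functions}
(AMS, Providence, 1980), Ch.~VII.
\bibitem{Boas} R.~P. Boas, \emph{Entire Functions} (Academic Press, New York,
1954), Ch.~6.
\bibitem{NLIE} A. Kl\"umper, M.~T. Batchelor and P.~A. Pearce, J. Phys. A
\textbf{24}, 3111 (1991); C. Destri and H.~J. de Vega, Nucl. Phys. B
\textbf{438}, 413 (1995).
\bibitem{Avila} A. Avila, Commun. Math. Phys. \textbf{249}, 305 (2004).
\bibitem{DFMS} L. Dixon, D. Friedan, E. Martinec and S. Shenker, Nucl. Phys. B
\textbf{282}, 13 (1987).
\end{thebibliography}
\end{document}
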